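\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\ii}{{\rm i}}
\newcommand{\gbar}{\bar G}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bx}{{\bf x}}
\newcommand{\ex}{{\bf e}_x}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\sc Stability of drifting stripes in directional\\ solidification under shear flow}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent Abstract\\

Near the absolute stability limit, a shear flow makes a planar solidification front bifurcate to drifting stripes. We determine rigorously which small-amplitude stripes of the long-wave interface equation, perpendicular or oblique to the flow, are spectrally stable on the infinite two-dimensional interface. The flow strength $f$ and the segregation coefficient $k$ are arbitrary, and the diffusivity ratio ranges from the one-sided to the symmetric model. The bifurcation is always supercritical, and the stripes always damp the homogeneous oscillation of the front. A band of stable stripes emerges at threshold if nonlinearity slows the drift, and none emerges if it speeds the drift up. The first case holds for all $f$ in the symmetric model with $k=1$. The second holds below an explicit flow strength in the one-sided model with $k<1/7$. For weak flow, the whole small-amplitude stability domain is obtained in closed form. Its extent in the temperature gradient generically scales as $f^4$, although the threshold is shifted by an amount of order $f^2$. In the symmetric model with $k=1$, the last stable stripes are slightly oblique and disappear at a distance $8.04\times10^{-4}f^4$ from threshold.

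\section{Introduction}

The microstructure of a directionally solidified alloy is set by the pattern that its front develops beyond the Mullins-Sekerka instability \cite{ms}. Since the melt is rarely at rest, it matters both for crystal growth and for the theory of pattern formation how a flow changes that pattern.

Close to the absolute stability limit, the free-boundary problem reduces to one equation for the interface \cite{bd,kmmv}. Hobbs and Metzener incorporated a flow parallel to the front and found it to be destabilizing \cite{hm}. The two-dimensional interface was studied by Marietti, Debierre, Bock, and Kassner \cite{I}, in a paper referred to below as I. They showed that a flow of strength $f$ raises the critical temperature gradient by an amount proportional to $f^2$. From the linear analysis they concluded that any nonzero flow replaces hexagons by drifting stripes at threshold, and they estimated the drift velocity. The stability of the stripes was left open. Simulations in a companion paper \cite{II} show stripes acquiring a hexagonal modulation before the threshold of the flowless system is reached. Later studies of rapid solidification address linear instabilities with flow \cite{kdv} and nonlinear evolution without it \cite{kad}.

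Several ingredients of a stability theory are known from other systems. Weak anisotropy protects stripes against hexagonal modes as long as it outweighs their quadratic coupling \cite{hk,sz}. The sideband instabilities of the complex Ginzburg-Landau equation, including its anisotropic version, are classical \cite{sd,ak,fk}. Mielke's Lyapunov-Schmidt treatment of rolls \cite{mielke}, on which our method is modeled, was extended to one-dimensional traveling patterns by Wheeler and Zumbrun \cite{wz}. Closest to our problem is the work of Yang, Rademacher, and Siero on reaction-diffusion systems with weak advection \cite{yrs1,yrs2}. For stripes perpendicular to the advection, they derived the long-wave stability boundaries and, taking the quadratic terms to be small, the boundaries on nearly square and nearly hexagonal lattices. In particular, they found that advection opens a small stable region at onset.

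These theorems do not apply to the interface equation. Its planar front has an undamped oscillation at zero wavenumber, which their hypotheses exclude, and the symbol of the flow term is not smooth there. Moreover, the quadratic coupling is of order one. For weak flow, the Eckhaus, zigzag, and hexagonal instabilities then all set in at amplitudes of order $f^2$, so that all perturbation wave vectors must be controlled uniformly as $f\to0$. We carry out this analysis here, allowing for oblique stripes.

We claim no novelty for the existence of the stripes or for the individual instability mechanisms. A supercritical bifurcation is expected from Ref.~\cite{hm} and was seen numerically in I. (Our account of Refs.~\cite{hm,II} rests on I and on the abstract of Ref.~\cite{II}, not on their full texts.) What is new, to our knowledge, is the sharp stability domain and its proof.

The paper is organized as follows. Section II introduces the equation and constructs the stripes. In Sec.~III, the stability problem is reduced to determinants of order at most two. Section IV contains the stability results for finite and for weak flow, and Sec.~V our conclusions. Two appendices supply the algebra.

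\section{Model equation and stripe solutions}

\subsection{Long-wave equation}

The parameters of Eq.~(1) of I are the segregation coefficient $k>0$, the ratio $\nu$ of the solid and liquid diffusivities, the temperature gradient $\gbar$, and the flow strength $f$. We take $0\le\nu\le1$ and $f>0$, and abbreviate
\begin{equation}
\kappa=1/k,\qquad a=2+\kappa+\nu,\qquad b=1+\kappa+\nu^2,\qquad \chi=1+\nu-\kappa .
\end{equation}
The interface position $\zeta(x,y,t)$ obeys
\begin{gather}
\zeta_{tt}-a\nabla^2\zeta_t+b\nabla^4\zeta+8k\nabla^2\zeta+8k\gbar\zeta-f\partial_x{\cal L}[\zeta]=N[\zeta],
\label{model}\\
\begin{split}
N[\zeta]={}&2\zeta_t\nabla^2\zeta+2(|\nabla\zeta|^2)_t-2\nabla^2|\nabla\zeta|^2-2\nu\nabla\zeta\cdot\nabla\nabla^2\zeta\\
&-2\kappa\nabla\cdot(\nabla\zeta\,\nabla^2\zeta)-2\nabla\cdot(\nabla\zeta\,|\nabla\zeta|^2),
\end{split}
\end{gather}
where ${\cal L}$ multiplies each Fourier mode by the modulus of its wave vector. The critical wavenumber and gradient are given by $q_c^2=4k/b$ and $\gbar_c=2k/b+f^2/(8ka^2)$ \cite{I}. We measure $x,y$ in units of $q_c^{-1}$ and $t$ in units of $q_c^{-2}$, and set
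\begin{equation}
u=\frac{f}{aq_c^2},\qquad \mu=\frac{8k(\gbar_c-\gbar)}{q_c^4}.
\label{scaled}
\end{equation}
The nonlinearity keeps its form, and the equation becomes
\begin{equation}
\zeta_{tt}-a\nabla^2\zeta_t+b(1+\nabla^2)^2\zeta+(u^2-\mu)\zeta-au\,\partial_x{\cal L}[\zeta]=N[\zeta].
\label{eq}
\end{equation}

\subsection{Marginal modes}

On a mode $\exp(\lambda t+\ii\bK\cdot\bx)$ with $\bK=R(\cos\Phi,\sin\Phi)$, the left-hand side of Eq.~(\ref{eq}) acts as multiplication by
\begin{align}
D(\lambda,\bK)&=(\lambda-\ii u\cos\Phi)(\lambda+\ii u\cos\Phi+aR^2)+V(\bK)-\mu,\label{D}\\
V(\bK)&=b(R^2-1)^2+u^2\sin^2\Phi .
\end{align}
Let $\mu=0$, $u\ge0$, and $\re\lambda\ge0$. For $R>0$, a zero of $D$ satisfies $\lambda-\ii u\cos\Phi=-V/(\lambda+\ii u\cos\Phi+aR^2)$. The right-hand side has a negative real part unless $V=0$. Hence there are just two kinds of zeros, which we call marginal modes.

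The \emph{cellular} modes have $V=0$ and $\lambda=\ii u\cos\Phi$. Their wave vectors are $\pm\ex$ for $u>0$ and fill the unit circle for $u=0$. The \emph{homogeneous} modes have $\bK=0$ and $\lambda=\pm\ii\Omega$, with $\Omega^2=b+u^2$.

As $(\lambda,\bK,\mu,u)$ tends to a cellular marginal point, Eq.~(\ref{D}) gives
\begin{equation}
D=[a+2\ii u\cos\Phi+o(1)]\,(\lambda-\lambda_\bK),\qquad
\lambda_\bK=\ii u\cos\Phi+\frac{\mu-V(\bK)}{a+2\ii u\cos\Phi+o(1)} .
\label{root}
\end{equation}

\subsection{Stripes and their drift velocity}

By \emph{stripes} we mean solutions $\zeta=Z(\theta)$, $\theta=\bq\cdot\bx+\omega t$, where $Z=\sum Z_ne^{\ii n\theta}$ is small in the Sobolev space $H^4$, $\mu$ is small, and $(\ii\omega,\bq)$ is close to a cellular marginal mode. We write $\bq=q(\cos\phi,\sin\phi)$ with $|\phi|\le\pi/2$, and fix the phase by $Z_{\pm1}=A>0$.

No harmonic with $n\ne\pm1$ is marginal, and $N$ is a polynomial map from $H^4$ to $L^2$. The implicit function theorem therefore determines these harmonics analytically in terms of $Z_{\pm1}$ and the parameters. By translation invariance, the remaining equation has the form
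\begin{equation}
Z_1\left[D(\ii\omega,\bq)+|Z_1|^2\,\Gamma(|Z_1|^2;\omega,\bq,\mu,u)\right]=0,
\label{bif}
\end{equation}
with $\Gamma$ analytic. At $A=0$, the Jacobian of the real and imaginary parts of the bracket with respect to $(\mu,\omega)$ is $-aq^2\ne0$. So the stripes form a unique family, with $\mu$ and $\omega$ analytic in $(A^2,\bq,u)$, including at $u=0$.

We say that a sequence of stripes with $u>0$ \emph{approaches onset} if
\begin{equation}
A\to0,\qquad V(\bq)\to0,\qquad u\to u_*\in[0,\infty).
\end{equation}
From now on, $o(1)$ refers to such a sequence. No relation between the rates of these limits is assumed. Along the sequence, $\Gamma$ tends to the Landau coefficient $\gamma=\gamma_r+\ii\gamma_i$ at $u=u_*$. It is computed in App.~A:
\begin{align}
\gamma&=\frac{2(X+\ii uY)}{(9b-3u^2)^2+16a^2u^2},\label{gamma}\\
X&=9bP+6(21+21\kappa+12\kappa^2+68\nu+34\nu\kappa+3\nu^2)u^2+81u^4,\label{X}\\
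Y&=108b(2a+3\nu)-4aP+36(2+\kappa-2\nu)u^2,\label{Y}\\
P&=5+5\kappa+8\kappa^2+88\nu+44\nu\kappa-7\nu^2 .\label{P}
\end{align}
The imaginary and real parts of Eq.~(\ref{bif}) yield
\begin{equation}
\omega=u\cos\phi-\frac{A^2\im\Gamma}{aq^2},\qquad
\mu=V(\bq)+[g+o(1)]A^2,\qquad g=\gamma_r+\frac{2u}{a}\gamma_i .
\label{branch}
\end{equation}
Appendix A shows that $\gamma_r>0$ and $g>0$ for all parameters. The bifurcation is thus always supercritical.

For $\bq=\ex$, eliminating $A^2$ gives the drift velocity in the original units,
\begin{equation}
v=-\frac{f}{aq_c}\left[1-\frac{Y}{aX+2u^2Y}\,\mu+O(\mu^2)\right].
\label{drift}
\end{equation}
The prefactor is the linear result of I. Nonlinearity slows the drift when $Y>0$.

The position of a stripe solution relative to onset will be described by
\begin{equation}
\alpha=\frac{q^2-1}{A},\qquad \beta=\frac{u\sin\phi}{A},\qquad r=\frac{A}{u^2},
\qquad\text{so that}\quad \frac{\mu}{A^2}=g+b\alpha^2+\beta^2+o(1).
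\label{abr}
\end{equation}
These numbers measure compression, tilt, and amplitude. Passing to a subsequence, we may assume that each has a limit, possibly infinite. In limiting relations, $\alpha,\beta,r,u$ denote the limits. A property proved for all late members of every such sequence holds uniformly on compact sets of the limiting parameters, since a sequence of exceptions would have a convergent subsequence.

\section{Analytical approach}

\subsection{Reduction to at most two modes}

Perturbations of the stripes have the Bloch form $e^{\lambda t+\ii\bp\cdot\bx}\sum_nv_ne^{\ii n\theta}$, with $\bp\in\mathbb R^2$. The pairs $(\lambda,\bp)$ and $(\lambda+\ii\omega,\bp+\bq)$ differ only by a relabeling of $n$. We call the stripes \emph{unstable} if there is an eigenvalue with $\re\lambda>0$. We call them \emph{stable} if the only eigenvalue with $\re\lambda\ge0$ is that of the translation mode, $(\lambda,\bp)=(0,0)$, and this eigenvalue is simple.

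The eigenvalue problem reads
\begin{equation}
D_nv_n=\sum_mW_{nm}v_m,\qquad D_n=D(\lambda+\ii n\omega,\bp+n\bq),
\label{bloch}
\end{equation}
where $W$ is the linearization of $N$ about $Z$. At first order in $A$, it connects only $n$ with $n\pm1$. Put $w_n=1+|\lambda+\ii n\omega|+|\bp+n\bq|^2$. Each term of $W$ has a coefficient of order $A$ and at most three derivatives, a time derivative counting as two. Hence $\|Wv\|\le CA\|w^2v\|$ in $\ell^2$.

The principal part $\lambda^2+aR^2\lambda+bR^4$ of $D$ has no zero with $\re\lambda\ge0$ other than $\lambda=R=0$. Together with Sec.~II\,B, this gives $|D_n|\ge w_n^2/C$ for $\re\lambda\ge0$, provided that mode $n$ stays away from the marginal modes at $u=u_*$. If all modes do so, Eq.~(\ref{bloch}) has only the zero solution for small $A$.

Consider now eigenvalues with $\re\lambda\ge0$ along a sequence approaching onset. After relabeling and passing to a subsequence, at least one mode converges to a marginal one. A straight line meets the unit circle at most twice, so the marginal modes in the limit are one of the following:
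\begin{itemize}
\item[(a)] one homogeneous mode;
\item[(b)] one cellular mode;
\item[(c)] two cellular modes $\bK$ and $\bK-\bq$, forming an equilateral triangle with $\bq$;
\item[(d)] the two sidebands $\bp\pm\bq$, with $(\lambda,\bp)\to(0,0)$.
\end{itemize}
Cases (b) and (c) require $u_*=0$. Homogeneous and cellular modes cannot occur together, because their frequencies are mismatched by $\Omega\ne0$.

In a fixed neighborhood of each limit point, the other modes can be eliminated by a convergent Neumann series. This leaves a matrix of order one or two that is analytic in $\lambda$. The zeros of its determinant are exactly the eigenvalues. In cases (a), (b), and (d), the matrix is ${\rm diag}(D_n)+O(A^2)$. In case (c), there are in addition off-diagonal entries $-[2\chi+o(1)]A$, see App.~A. To prove stability, it suffices to exclude these four cases.

Spectral stability implies nonlinear stability in any periodic box into which the stripes fit. There, in the comoving frame, Eq.~(\ref{eq}) is a semilinear parabolic system for $(\zeta,\zeta_t)\in H^4\times H^2$. Its principal part generates an analytic semigroup with compact resolvent, and the other terms lose at most one derivative. By Theorem 2.1 of Ref.~\cite{psz}, solutions starting near a manifold of equilibria converge exponentially to one of them, provided that zero is a semisimple eigenvalue whose eigenspace is the tangent space and the remaining spectrum has $\re\lambda<0$. The translates of a stable stripe solution form such a manifold.

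\subsection{Sideband determinant}

Case (d) needs the most care. The flow term makes $D_0$ nonanalytic at $\bp=0$, through the combination $\sigma=p_x|\bp|$. The other $D_n$ are analytic there, uniformly in $n$. We therefore treat $\sigma$ as an independent variable. The reduced matrix is then ${\rm diag}(D_1,D_{-1})$ plus $A^2$ times an analytic function of $\lambda,\bp,\sigma$ and the stripe parameters.

At $\lambda=\bp=\sigma=0$, this matrix is the Jacobian of Eq.~(\ref{bif}) and its complex conjugate with respect to $Z_{\pm1}$. With $\Gamma'=\partial(A^2\Gamma)/\partial A^2\to\gamma$, the eigenvalue condition is therefore
\begin{equation}
F\equiv\det\left[\begin{pmatrix}E_++\Gamma'&\Gamma'\\ \overline{\Gamma'}&E_-+\overline{\Gamma'}\end{pmatrix}+O(|\lambda|+|\bp|+|\sigma|)\right]=0,
\label{F}
\end{equation}
where $A^2E_\pm=D_{\pm1}-D(\pm\ii\omega,\pm\bq)$. Let $p_1$ and $p_2$ be the components of $\bp$ along $(\cos\phi,\sin\phi)$ and $(-\sin\phi,\cos\phi)$, and let $R=|\bq+\bp|$. Then, exactly,
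\begin{equation}
\begin{split}
A^2E_+={}&\lambda^2+(2\ii\omega+aR^2)\lambda+b\left[(R^2-1)^2-(q^2-1)^2\right]+\ii a(R^2-q^2)(\omega-u\cos\phi)\\
&+\ii auRp_2\sin\phi+\ii\,aup_2^2\,\frac{R\cos\phi}{R+q+p_1},
\end{split}
\label{Eexact}
\end{equation}
and $E_-(\lambda,\bp)=\overline{E_+(\overline\lambda,-\bp)}$.

For the rest of this section, let $\alpha,\beta,r$ be bounded. Then $A/u=\sqrt{rA}\to0$, $\phi\to0$, and $\omega/u\to1$. We rescale by
\begin{equation}
p_1=\frac{A\xi}{2},\qquad p_2=\frac{A\psi}{u},\qquad \lambda=A^2\Lambda-\frac{\ii A\beta p_2}{q},\qquad aup_2^2=2A^2\rho .
\end{equation}
The last substitution is made only in the last term of Eq.~(\ref{Eexact}). Physical values obey
\begin{equation}
2u\rho=a\psi^2,
\label{constraint}
\end{equation}
but we keep $\rho$ independent for the moment. This is what makes the limit $u\to0$ regular.

We have $R^2-1=A[\alpha+\xi+r\psi^2+o(1)]$. The shift of $\lambda$ in $aR^2\lambda$ cancels the term $\ii auRp_2\sin\phi$ up to $o(A^2)$. Thus, for bounded $\xi,\psi$ and $\lambda\to0$,
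\begin{gather}
\begin{aligned}
E_+&=[c+o(1)]\Lambda+\ii\rho[1+o(1)]+s+\ell+o(1),\\
E_-&=[\overline c+o(1)]\Lambda-\ii\rho[1+o(1)]+s-\ell+o(1),
\end{aligned}\label{Epm}\\
c=a+2\ii u,\qquad s=b(\xi^2+2\alpha r\psi^2+r^2\psi^4),\qquad \ell=2b(\alpha+r\psi^2)\xi+2\beta\psi .
\end{gather}
As an analytic function of the complex variables $\Lambda,\xi,\psi,\rho$, the determinant $F$ at $\sigma=0$ converges locally uniformly to
\begin{equation}
F_0=(c\Lambda+B+\ell)(\overline c\Lambda+\overline B-\ell)-|\gamma|^2,\qquad B=\gamma+s+\ii\rho,\quad \overline B=\overline\gamma+s-\ii\rho .
\end{equation}
The dependence of $F$ on small $\sigma$ is uniformly analytic. We shall need three facts.

\emph{First, eigenvalues with $\re\lambda\ge0$ have bounded $\xi$ and $\psi$.} Indeed, $F=0$ forces one of $E_\pm$ to be bounded. By complex conjugation we may take it to be $E_+$. Then $D_1=O(A^2)$, and Eq.~(\ref{root}) gives $V(\bq+\bp)\le\mu+O(A^2)=O(A^2)$. Hence $p_2=O(A/u)$ and $R^2-q^2=O(A)$. Since $p_2^2=O(rA)$, also $p_1=O(A)$. If $\rho$ is bounded, so is $\Lambda$ by Eq.~(\ref{Epm}), and any limit point is a zero of $F_0$ obeying Eq.~(\ref{constraint}).

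\emph{Second, the zeros of $F_0$ can be located explicitly.} At such limit points $r\psi=0$, because $r=0$ if $u_*>0$ and $\psi=0$ if $u_*=0$. So $s=b\xi^2$. Write
\[
B/c=m+\ii y,\qquad m=a(g+s+\psi^2)/|c|^2>0,\qquad L=a\ell/|c|^2 .
\]
After an imaginary shift of $\Lambda$, the equation $F_0=0$ becomes $(\Lambda+m)^2=z$, with $z=|\gamma/c|^2+(L+\ii y)^2$. Both roots have a negative real part precisely if $\re z+(\im z)^2/(4m^2)<m^2$. This rearranges to
\begin{equation}
\frac{\ell^2}{(g+s+\psi^2)^2}+\frac{|\gamma|^2}{|B|^2}<1 .
\label{RH}
\end{equation}
If the left-hand side exceeds one, a root has a positive real part. At $\xi=\psi=\rho=0$, the roots are $0$ and $-2ag/|c|^2$.

\emph{Third, the root near the origin is governed by a quadratic form.} Since $\partial_\Lambda F\to2ag>0$ there, $F$ has a unique small zero $\Lambda(\xi,\psi,\rho,\sigma)$. It is simple, vanishes at the origin, and is analytic on a fixed polydisc. At $\sigma=0$ it converges with all derivatives to the small zero of $F_0$. Because Eq.~(\ref{eq}) is real, $\re\Lambda(\xi,\psi,\rho,0)$ is even under $(\xi,\psi)\to(-\xi,-\psi)$. The physical value of $\sigma$ is $O(|\bp|^2)=o(\xi^2+\psi^2)$.

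For $F_0$ at $\rho=0$, the first-order term is $\Lambda_1=\ii\gamma_i\ell/(ag)$. It gives $c\Lambda_1+\ell=\gamma\ell/g$ and $\overline c\Lambda_1-\ell=-\overline\gamma\ell/g$. The second-order term is then the quadratic part of $[|\gamma|^2\ell^2/(2g^2)-\gamma_rs]/(ag)$.

The term linear in $\rho$ is needed more precisely, since Eq.~(\ref{constraint}) multiplies it by $1/u$. Equations (\ref{F}) and (\ref{Eexact}) give exactly $\partial_\rho F=2\cos\phi\,\im\Gamma'$ at the origin. For $u=\omega=0$, the symmetry $\theta\to-\theta$ makes $\Gamma$ real. By uniqueness, the stripes at $u=0$ therefore have $\omega=0$ and $\im\Gamma'=0$. Consequently $\im\Gamma'/u$ is analytic in $(A^2,\bq,u)$. It tends to $\gamma_i/u$, which is regular at $u=0$ by Eq.~(\ref{gamma}).

Taylor's formula now gives, for physical values of $\rho$ and $\sigma$,
\begin{gather}
ag\,\re\Lambda=-Q(\xi,\psi)-C_2\rho^2+o(\xi^2+\psi^2+\rho^2),\label{small}\\
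Q=b\gamma_r\xi^2+T\psi^2-\frac{2|\gamma|^2}{g^2}(b\alpha\xi+\beta\psi)^2,\qquad
T=\frac{a\gamma_i}{2u}+2b\gamma_r\alpha r .\label{Q}
\end{gather}
The error term refers to the joint limit of approaching onset and $(\xi,\psi,\rho)\to0$. If $u_*>0$, then $\rho^2=O(\psi^4)$ is negligible. If $u_*=0$, then $F_0=a^2\Lambda^2+2a\gamma\Lambda+\rho^2$ at $\xi=\psi=0$, so $C_2=1/2$.

In both cases, a positive definite $Q$ implies $\re\Lambda<0$ for all small nonzero $(\xi,\psi,\rho)$. Conversely, suppose that $Q$ is negative on some ray. Fix a late member of the sequence and let $(\xi,\psi)\to0$ along that ray. Then $\rho^2$ is of fourth order, so $\re\Lambda>0$ and the stripes are unstable.

\section{Stability results}

\subsection{Some general properties}

We begin with case (a). Near $(\ii\Omega,0)$, the root of $D(\lambda,\bp)$ has real part
\[
-\tfrac12a|\bp|^2\left[1-(u/\Omega)\cos\Phi+o(1)\right]\le0,
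\]
because $u<\Omega$. The sign at $\bp=0$ is thus decided by the stripes. (A related coupling of cellular and oscillatory modes, with interface kinetics and without flow, was studied in Ref.~\cite{bmd}.)

By App.~A, the oscillation drives the modes $n=\pm1$ with coefficient $-2\ii\Omega A$, and these act back with coefficient $(2\ii\Omega+4\nu)A$. Since $D_{\pm1}\to\ii\Omega[a+\ii(\Omega\pm2u)]$ and $\partial_\lambda D_0\to2\ii\Omega$, the root is shifted by $-[h+o(1)]A^2$, where
\begin{equation}
h=2\left(1-\frac{2\ii\nu}{\Omega}\right)\sum_\pm\frac1{a+\ii(\Omega\pm2u)},\qquad
\re h=\frac{4\left[(a-2\nu)\Pi+16\nu u^2\right]}{\Pi^2-16u^2\Omega^2},
\end{equation}
with $\Pi=a^2+\Omega^2+4u^2$. As $a-2\nu=2+\kappa-\nu>0$, we have $\re h>0$. \emph{Stripes always damp the homogeneous oscillation, and case (a) never occurs.} The damping grows with the amplitude, which is the trend of the decaying oscillations reported in I.

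Next, \emph{stripes are unstable if $\alpha$ or $\beta$ tends to infinity.} In this situation $\mu/A^2\to\infty$.

If $\phi\to0$, choose $\bq+\bp=\ex$. By Eq.~(\ref{root}), the zero of $D_1$ has real part at least a constant times $\mu$. The sideband determinant is $D_1D_{-1}+O(A^2)(|D_1|+|D_{-1}|)+O(A^4)$. Take a large constant $C$. One of the two circles of radii $CA^2$ and $3CA^2$ about the zero of $D_1$ stays at least $CA^2$ away from the zero of $D_{-1}$. On that circle the first term dominates, and Rouch\'e's theorem gives an unstable eigenvalue.

If $\phi$ has a nonzero limit, then $u_*=0$. Choose a fixed unit vector $\bK$ belonging to case (b) with $\sin^2\Phi<\frac12\sin^2\phi$. Then $V(\bK)\le\mu/2$, and the eigenvalue $\lambda_\bK+O(A^2)$ is unstable.

We may therefore take $\alpha$ and $\beta$ finite in what follows.

\subsection{Finite flow}

Let $u_*>0$, so that $r=0$ and $\rho=a\psi^2/(2u)$. If $Y>0$, then $|B|^2-|\gamma|^2=2(\gamma_rs+\gamma_i\rho)+s^2+\rho^2$ is bounded below by a positive multiple of $\xi^2+\psi^2$. We can then define the finite number
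\begin{equation}
\Sigma(\alpha,\beta)=\sup_{(\xi,\psi)\ne0}\;\frac{4(b\alpha\xi+\beta\psi)^2\,|B|^2}{(g+b\xi^2+\psi^2)^2\,(|B|^2-|\gamma|^2)},
\qquad B=\gamma+b\xi^2+\frac{\ii a\psi^2}{2u}.
\label{Sigma}
\end{equation}
Our first main result is the following.

\medskip
\emph{Let stripes approach onset with $u_*>0$. If $Y<0$, they are eventually unstable, whatever their wave vector. If $Y>0$, they are eventually stable for $\Sigma(\alpha,\beta)<1$ and eventually unstable for $\Sigma(\alpha,\beta)>1$.}
\medskip

To prove this, note first that $Y<0$ gives $Q(0,\psi)\le T\psi^2<0$, hence instability. Now let $Y>0$. If $\Sigma>1$, inequality (\ref{RH}) is reversed at some $(\xi,\psi)$. Then $F_0$ has a zero with $\re\Lambda>0$, and by Hurwitz's theorem so does $F$.

If $\Sigma<1$, inequality (\ref{RH}) holds for all $(\xi,\psi)\ne0$. Letting $(\xi,\psi)\to0$ along rays in Eq.~(\ref{Sigma}) and maximizing over the direction, we also obtain
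\begin{equation}
\Sigma\ge\Sigma_0\equiv\frac{2|\gamma|^2}{g^2}\left(\frac{b\alpha^2}{\gamma_r}+\frac{2u\beta^2}{a\gamma_i}\right).
\label{Sigma0}
\end{equation}
By the Cauchy-Schwarz inequality, $\Sigma_0<1$ means that $Q$ is positive definite. Eigenvalues with $\re\lambda\ge0$ can only belong to case (d), with $\rho$ bounded. By the first two facts of Sec.~III\,B, they must satisfy $(\Lambda,\xi,\psi,\rho)\to0$. By the third, only the simple translation eigenvalue remains. This completes the proof.

Since $\sqrt\Sigma$ is a norm in the $(\alpha,\beta)$ plane, the stable set is a convex neighborhood of the critical wave vector. Comparison with Eq.~(\ref{drift}) shows that it is present when nonlinearity slows the drift and absent when nonlinearity speeds it up.

For $k=\nu=1$, the case simulated in I, we have $u=3f/16$ and
\begin{equation}
X=3861+954u^2+81u^4,\qquad Y=1276+36u^2 .
\label{XYsym}
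\end{equation}
\emph{Stable stripes therefore bifurcate at every flow strength.} Appendix B shows that here $\Sigma=\Sigma_0$ for all $f$, so the stable set is exactly the ellipse $\Sigma_0<1$.

For the one-sided model, $\nu=0$, Eq.~(\ref{Y}) simplifies to
\begin{equation}
Y=4a\left[(7-\kappa)(7+8\kappa)+9u^2\right].
\end{equation}
\emph{If $k<1/7$ and $9u^2<(\kappa-7)(8\kappa+7)$, all stripes are unstable at onset}, although the bifurcation is supercritical. They undulate along their crests. For $k=0.1$, this happens throughout $0<u<\sqrt{29}$, that is, up to $f\approx2.35$.

\subsection{Weak flow}

Now let $u_*=0$. Then $c=a$, and
\begin{equation}
\gamma=g=\gamma_0\equiv\frac{2P}{9b},\qquad T=\gamma_0(\tau+2b\alpha r),\qquad \tau\equiv\frac{a\,Y|_{u=0}}{18bP}.
\end{equation}
Our second main result describes the stability domain in this limit.

\medskip
\emph{Let stripes approach onset with $u_*=0$, and suppose that $\chi\ne0$ or $r<\infty$. They are eventually stable if}
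\begin{align}
8|\chi|\,r&<3,\label{c1}\\
2b\alpha^2&<\gamma_0,\label{c2}\\
2\beta^2&<(\tau+2b\alpha r)(\gamma_0-2b\alpha^2),\label{c3}\\
b\alpha^2+\beta^2&<\gamma_0 .\label{c4}
\end{align}
\emph{They are eventually unstable if one of these inequalities is strictly reversed.}
\medskip

The four conditions concern, in this order, hexagonal modes, the Eckhaus instability, zigzag and skewed long waves, and the growth of perpendicular stripes on oblique ones. We prove the statement by going through cases (b)--(d). Recall that for finite $r$ we have $\phi\to0$ and $\mu=O(A^2)=O(u^4)$.

In case (b), with $r$ finite, the limiting wave vector differs from $\pm\ex$. Equation (\ref{root}) gives $a\re\lambda\le-u^2[\sin^2\Phi+o(1)]<0$. This case does not occur.

In case (c), with $r$ finite, both modes have $\sin^2\Phi\to3/4$. For $\re\lambda\ge0$, Eq.~(\ref{root}) bounds the moduli of both diagonal entries from below by $[3/4+o(1)]u^2$. The off-diagonal entries have modulus $[2|\chi|r+o(1)]u^2$. Under condition (\ref{c1}), the determinant cannot vanish.

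Suppose instead that $8|\chi|r>3$, with $r=\infty$ allowed. Choose $|\bK|=|\bK-\bq|=q$ exactly, and call the directions of these two vectors $\Phi$ and $\Phi'$. Then $\cos\Phi-\cos\Phi'=\cos\phi$, so by Eq.~(\ref{branch}) the triad is resonant in frequency up to $O(A^2)$. For the first mode, $V-\mu=u^2(\sin^2\Phi-\sin^2\phi)+O(A^2)$, and likewise for the second. Give the mode $\bK-\bq$ the growth exponent $\ii u\cos\Phi'+Az$. By Eq.~(\ref{D}), the determinant divided by $A^2$ converges locally uniformly to
\begin{equation}
\left(az+\frac3{4r}\right)^2-4\chi^2 .
\end{equation}
This has a positive zero, so the stripes are unstable by Hurwitz's theorem. We may henceforth assume that $r$ is finite.

In case (d), the quadratic form (\ref{Q}) is
\begin{equation}
Q=b(\gamma_0-2b\alpha^2)\xi^2-4b\alpha\beta\,\xi\psi+(T-2\beta^2)\psi^2 .
\end{equation}
It is positive definite precisely under conditions (\ref{c2}) and (\ref{c3}). If either is reversed, $Q$ takes negative values and the stripes are unstable. Assume that both hold, and consider first eigenvalues with $\re\lambda\ge0$ and bounded $\rho$. Then $\psi\to0$, and in the limit $\ell^2=4b\alpha^2s\le2\gamma_0s$. The left-hand side of Eq.~(\ref{RH}) is at most
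\[
\frac{2\gamma_0s}{(\gamma_0+s)^2}+\frac{\gamma_0^2}{(\gamma_0+s)^2+\rho^2},
\]
which is less than one unless $s=\rho=0$. The eigenvalues thus approach the origin, where Eq.~(\ref{small}) leaves only the translation mode.

It remains to consider $\rho\to\infty$, with $\xi$, $\psi$, and $E_+$ bounded. Equation (\ref{Epm}) gives $E_-=-2\ii\rho[1+o(1)]$, so the two sidebands decouple: $F/E_-=E_++\gamma_0+o(1)$. Hence $F$ has a zero with $E_+\to-\gamma_0$, and every zero with bounded $E_+$ has this property. It is equivalent to $D_1=-[2\gamma_0+o(1)]A^2$. By Eqs.~(\ref{root}) and (\ref{abr}),
\begin{equation}
a\re\lambda=A^2\left[b\alpha^2+\beta^2-\gamma_0+o(1)\right]-V(\bq+\bp).
\label{decoupled}
\end{equation}
This is negative under condition (\ref{c4}), which completes the proof of stability.

Finally, let condition (\ref{c4}) be reversed. If $\beta=0$, condition (\ref{c2}) is reversed as well. If $\beta\ne0$, choose $\bq+\bp=\ex$. Then $\xi$ is bounded, $\psi=-\beta$, $\rho\to\infty$, and $V(\bq+\bp)=0$, so Eq.~(\ref{decoupled}) gives an unstable eigenvalue. This proves the last assertion.

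\subsection{Extent of the stripe regime}

Let $\chi\ne0$. By Secs.~IV\,A and IV\,C, there is a neighborhood of onset, independent of the (small) flow strength, in which all stable stripes have bounded $\alpha,\beta,r$. The statements below refer to this neighborhood and to $f\to0$. By Eq.~(\ref{abr}),
\begin{equation}
\mu=\left[r^2(\gamma_0+b\alpha^2+\beta^2)+o(1)\right]u^4 .
\label{mu4}
\end{equation}
\emph{Stable small-amplitude stripes are therefore confined to $\gbar_c-\gbar=O(f^4)$.} If $\tau>0$, those with the critical wave vector lose stability at $\mu\simeq Pu^4/(32b\chi^2)$.

If $\tau<0$, stable stripes require $2b\alpha r>-\tau$, so their domain is detached from onset. Under conditions (\ref{c1}) and (\ref{c2}), the supremum of $2b\alpha r$ is $\sqrt P/(4|\chi|)$. The detached domain exists if this number exceeds $-\tau$. If it is smaller, then $T<0$ and no small-amplitude stripes are stable. The one-sided model with $k=0.1$ is of the latter kind, with $-\tau\approx0.888$ and $\sqrt P/(4|\chi|)\approx0.812$.

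For $k=\nu=1$, we have $b=3$, $\chi=1$, $\gamma_0=286/27$, $\tau=232/351$, and $\mu=\frac92(\gbar_c-\gbar)$. Put $\eta=\alpha\sqrt{b/\gamma_0}$. For $\eta\ge0$, conditions (\ref{c1})--(\ref{c3}) bound $(b\alpha^2+\beta^2)/\gamma_0$ by
\begin{equation}
J(\eta)=\eta^2+\left(\frac{232}{351}+\frac{\sqrt{286}}4\,\eta\right)\left(\frac12-\eta^2\right),\qquad 0\le\eta\le\frac1{\sqrt2},
\end{equation}
and this bound is approached as $r\to3/8$. For $\eta<0$, the same quantity is at most $1/2$. The cubic $J$ attains its maximum $J_{\max}\approx0.9662$ at $\eta\approx0.4359$. Since $J_{\max}<1$, condition (\ref{c4}) is automatically satisfied. Inserting these values into Eq.~(\ref{mu4}), we find that the stripe regime ends at
\begin{equation}
\boxed{\;\gbar_c-\gbar=\left[\frac{429}{2^{20}}\,(1+J_{\max})+o(1)\right]f^4\approx8.04\times10^{-4}f^4\;}
\label{final}
\end{equation}
The constant is sharp. The stability domain contains a path from $r=\alpha=\beta=0$ to points arbitrarily close to the maximizer: increase first $r$, then $\alpha$, then $\beta$. So stable stripes exist at every smaller distance from threshold.

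For stripes with the critical wave vector, the factor $1+J_{\max}$ is replaced by $1$. For perpendicular stripes of optimal wavelength, it is replaced by $3/2$. The last stable stripes are thus oblique, with $|\phi|\approx0.20f$.

\section{Conclusions}

The linear analysis of I identifies drifting stripes as the first modes to grow under a shear flow. The present results say when these modes lead to a stable pattern.

First, stability at onset is decided by the sign of the polynomial $Y$, which also fixes the sign of the nonlinear correction to the drift. For the parameters of I, stripes are stable at onset for every flow strength. For the one-sided model with $k<1/7$, the flow must exceed a finite strength.

Second, a weak flow stabilizes stripes over a much narrower range than the threshold shift suggests. For $k=\nu=1$, the flow alone destabilizes the planar front in an interval of gradients of width $f^2/128$. By Eq.~(\ref{final}), stable small-amplitude stripes occupy only a fraction of about $0.10f^2$ of this interval. Beyond it, hexagonal modes grow on the stripes even though they would decay on the planar front. This is consistent with the modulated stripes of Ref.~\cite{II}.

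The results are asymptotic statements about Eq.~(\ref{model}), and we have not estimated the corrections at the flow strengths simulated in I. Stripes of finite amplitude are not covered. Neither are points exactly on the limiting boundaries, or amplitudes $A\gg u^2$ in the special case $\chi=0$. Nonlinear stability has been obtained only locally and in periodic boxes, so coexistence with finite-amplitude hexagons remains possible.

\appendix

\section{Calculation of the coupling coefficients}

For two modes $(\lambda_1,\bK_1)$ and $(\lambda_2,\bK_2)$, with $\bK=\bK_1+\bK_2$, the coefficient of their product in the quadratic part of $N$ is
\begin{equation}
\begin{split}
M={}&-2(\lambda_1K_2^2+\lambda_2K_1^2)-\bK_1\cdot\bK_2\left[4(\lambda_1+\lambda_2)+4K^2+2\nu(K_1^2+K_2^2)\right]\\
&-2\kappa\,\bK\cdot(\bK_1K_2^2+\bK_2K_1^2).
\end{split}
\end{equation}
The self-interaction of one mode is $M/2$.

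For a triad of unit vectors, $\bK_1\cdot\bK_2=-1/2$ and $M=2\chi$. This is the coefficient used in case (c). For the modes $(\ii\Omega,0)$ and $(\pm\ii u,\pm\ex)$, we get $M=-2\ii\Omega$. For $(\ii\Omega\pm\ii u,\pm\ex)$ and $(\mp\ii u,\mp\ex)$, we get $M=2\ii\Omega+4\nu$. These are the coefficients used in case (a). The cubic term contains only gradients and does not contribute there.

To compute $\gamma$, set $\bq=\ex$, $\omega=u$, and $\mu=0$. (At $u=0$ the direction of $\bq$ is immaterial.) With $m_1=4+\nu+2\kappa$, the second harmonic is, to leading order,
\begin{equation}
Z_2=-\frac{2(m_1+3\ii u)}{\Delta}A^2,\qquad \Delta=D(2\ii u,2\ex)=9b-3u^2+4\ii au .
\end{equation}
It couples to $Z_{-1}$ with $M=4(m_2+3\ii u)$, where $m_2=2+5\nu+\kappa$. The mean $Z_0$ does not act back, since $N$ contains only derivatives. The cubic term contributes $6A^3$ to the first harmonic of $N$. Therefore
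\begin{equation}
\gamma=\frac{8(m_1+3\ii u)(m_2+3\ii u)}{\Delta}-6=\frac{2\left[P-27u^2+12\ii(2a+3\nu)u\right]}{\Delta},
\end{equation}
where $P=4m_1m_2-27b$ expands to Eq.~(\ref{P}). Multiplying numerator and denominator by $\overline\Delta$ gives Eqs.~(\ref{gamma})--(\ref{Y}).

For $0\le\nu\le1$ we have $P>0$, hence $X>0$ and $\gamma_r>0$. The sign of $g$ is that of $aX+2u^2Y$. The coefficients of $u^0$ and $u^4$ in this polynomial are clearly positive. The coefficient of $u^2$ is
\begin{equation}
a\left[518(1+\kappa)+8\kappa^2-148\nu(2+\kappa)+506\nu^2\right]+648b\nu,
\end{equation}
which is positive as well. Thus $g>0$.

\section{Sidebands of finite wavelength}

In the complex Ginzburg-Landau equation, a sideband instability of finite wavelength can precede the long-wave one \cite{ak}. We show that this does not happen for $k=\nu=1$, that is, $\Sigma=\Sigma_0$.

Fix a ray in the $(\xi,\psi)$ plane and parametrize it by $t=|s+\ii\rho|/|\gamma|$. Define constants $C\in(0,1]$ and $z>0$ by
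\[
Ct=\frac{\gamma_rs+\gamma_i\rho}{|\gamma|^2},\qquad zt=\frac{s+\psi^2}{g}.
\]
Along the ray, the quotient in Eq.~(\ref{Sigma}) is a constant times $(1+2Ct+t^2)/[(1+zt)^2(2C+t)]$. Its supremum is the limit $t\to0$ if
\begin{equation}
(2C+t)(1+zt)^2-2C(1+2Ct+t^2)\ge0\qquad\text{for all }t>0 .
\end{equation}
Suppose that $z\ge3C/4$. Then the left-hand side is at least
\[
t\left[1-C^2+\left(\tfrac98C^2-\tfrac12\right)Ct+\tfrac9{16}C^2t^2\right].
\]
For $C\ge2/3$, every coefficient of this polynomial in $t$ is nonnegative. For $C<2/3$, the bracket is at least $\frac59-\frac12Ct+\frac9{16}C^2t^2\ge\frac49$. It therefore suffices to show that $z/C\ge3/4$.

The ratio $z/C$ lies between its values on the two axes, which are $2u|\gamma|^2/(ag\gamma_i)$ for $\xi=0$ and $|\gamma|^2/(g\gamma_r)$ for $\psi=0$. The first is at least one if $2X\ge aY$. This holds by Eq.~(\ref{XYsym}), with $a=4$. The second is at least $3/4$ if $X^2+4u^2Y^2-\frac32u^2XY\ge0$. With $U=u^2$, this expression equals
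\begin{equation}
2187\,U(U-16)^2(U+10)+1296\,U^3+8604\,U^2+890818\,U+14907321,
\end{equation}
which is positive for all $U\ge0$. Hence $\Sigma=\Sigma_0$ at every flow strength.

\begin{thebibliography}{99}
\bibitem{ms} W. W. Mullins and R. F. Sekerka, J. Appl. Phys. {\bf 35}, 444 (1964).
\bibitem{bd} K. Brattkus and S. H. Davis, Phys. Rev. B {\bf 38}, 11452 (1988).
\bibitem{kmmv} K. Kassner, C. Misbah, H. M\"uller-Krumbhaar, and A. Valance, Phys. Rev. E {\bf 49}, 5477 (1994).
\bibitem{hm} A. K. Hobbs and P. Metzener, J. Cryst. Growth {\bf 112}, 539 (1991); {\bf 118}, 319 (1992).
\bibitem{I} Y. Marietti, J.-M. Debierre, T. M. Bock, and K. Kassner, Phys. Rev. E {\bf 63}, 066301 (2001); arXiv:cond-mat/0106140.
\bibitem{II} Y. Marietti, J.-M. Debierre, T. M. Bock, and K. Kassner, Phys. Rev. E {\bf 63}, 066302 (2001).
\bibitem{kdv} K. N. Kowal, S. H. Davis, and P. W. Voorhees, Phys. Rev. E {\bf 96}, 062802 (2017).
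\bibitem{kad} K. N. Kowal, A. L. Altieri, and S. H. Davis, Phys. Rev. E {\bf 96}, 042801 (2017).
\bibitem{hk} P. Hall and R. E. Kelly, Phys. Rev. E {\bf 52}, 3687 (1995).
\bibitem{sz} R. Schmitz and W. Zimmermann, J. Phys. II France {\bf 7}, 677 (1997).
\bibitem{sd} J. T. Stuart and R. C. DiPrima, Proc. R. Soc. London A {\bf 362}, 27 (1978).
\bibitem{ak} I. S. Aranson and L. Kramer, Rev. Mod. Phys. {\bf 74}, 99 (2002); arXiv:cond-mat/0106115.
\bibitem{fk} R. Faller and L. Kramer, \emph{Phase chaos in the anisotropic complex Ginzburg-Landau equation}, arXiv:patt-sol/9712002.
\bibitem{mielke} A. Mielke, Commun. Math. Phys. {\bf 189}, 829 (1997).
\bibitem{wz} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation}, arXiv:2101.07239; \emph{Diffusive stability of convective Turing patterns}, arXiv:2101.08360.
\bibitem{yrs1} J. Yang, J. D. M. Rademacher, and E. Siero, \emph{The impact of advection on large-wavelength stability of stripes near planar Turing instabilities}, arXiv:1912.11294.
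\bibitem{yrs2} J. Yang, J. D. M. Rademacher, and E. Siero, \emph{The impact of advection on the stability of stripes on lattices near planar Turing instabilities}, arXiv:2002.12579.
\bibitem{psz} J. Pr\"uss, G. Simonett, and R. Zacher, J. Differential Equations {\bf 246}, 3902 (2009).
\bibitem{bmd} R. J. Braun, G. J. Merchant, and S. H. Davis, Phys. Rev. B {\bf 45}, 7002 (1992).
\end{thebibliography}

\end{document}
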